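\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\ok}{\rule{4pt}{6pt}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}

\begin{document}

\begin{center}
\Large Pathwise uniqueness under an expansion of the filtration:\\ honest times and the critical modulus of continuity
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}
{\itshape
We consider a one-dimensional It\^o equation for which pathwise uniqueness holds. We expand the filtration so that the driving Brownian motion remains a semimartingale, and we ask whether new solutions appear. For a driftless equation with a measurable coefficient, bounded and bounded away from zero, an honest time never creates one. This answers a question of Barlow and Perkins. For general expansions we find the critical modulus of continuity of the diffusion coefficient, which is $\sqrt{r/\log(1/r)}$. In particular, the Yamada--Watanabe theorem survives every expansion for H\"older exponents above $1/2$, and fails at the exponent $1/2$.
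}

\section{Introduction}

A stochastic differential equation can be read by observers with different information. One of them sees only the past of the noise. Another may also know a terminal value, or the time of a last passage. As long as the noise is a semimartingale for the second observer, the equation keeps its meaning, but it is now posed over a larger class of processes. It is natural to ask whether the two observers find the same solutions.

The setting for this question is the theory of enlargement of filtrations (see, for example, \cite{J,JY,Pr}). Let $B$ be a Brownian motion, let $\G$ be a filtration in which $B$ is a semimartingale, and consider
\[
dX_t=\sigma(X_t)\,dB_t .
\]
If $\sigma$ is Lipschitz, the solution is unique in $\G$, because this is so for every semimartingale driver. The finer criteria of Yamada and Watanabe \cite{YW}, Nakao \cite{Na}, Perkins \cite{Pe} and Le Gall \cite{LG} use the fact that the difference of two solutions is a local martingale. This fact is lost in $\G$.

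Barlow and Perkins \cite{BP} raised the following question in 1990. Suppose that $\sigma$ is measurable, that $|\sigma|$ is bounded and bounded away from zero, and that pathwise uniqueness holds. Does it still hold when the filtration is expanded by an honest time, that is, by the end of an optional set? They gave a positive answer under additional conditions. To our knowledge the question has remained open without such conditions, and it has not been known whether the Yamada--Watanabe theorem holds in a general expansion.

Non-adapted solutions also occur in the theory of path-by-path uniqueness begun by Davie \cite{D1,D2}. The counterexamples of \cite{SW,An} in that theory have additive noise and a singular drift. Exceptional times at which a stochastic flow branches are studied in \cite{BK}. In the present paper the irregularity is in the diffusion coefficient, and the initial time and position are fixed.

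We obtain three results. Write $B=W+A$, where $W$ is a $\G$ Brownian motion and $A$ has finite variation. First, in the setting of \cite{BP}, uniqueness is preserved whenever $A$ has a locally square integrable derivative outside a countable closed set of times. Honest times have this property, so the answer to the question of Barlow and Perkins is positive with no additional condition. Second, put
\[
\rho(r)=\sqrt{\frac{r}{\log(1/r)}},\qquad 0<r<1 .
\]
If the modulus of continuity of $\sigma$ is $o(\rho)$, uniqueness holds in every expansion. Here $\sigma$ may vanish and depend on time, a Lipschitz drift is allowed, and $A$ may be singular. Third, $o(\rho)$ cannot be replaced by $O(\rho)$, even if $1\le\sigma\le3$ and $A$ is absolutely continuous. The precise statements are Theorem \ref{th1}, Corollary \ref{honest}, and Theorems \ref{th2} and \ref{th3}.

Section \ref{tools} collects the classical facts that we use. Section \ref{setting} gives the definitions, an elementary example and the main theorems. Section \ref{pf1} treats honest times. It shows that a second solution would have to cross adapted solutions on a set of times without isolated points. Section \ref{pf2} builds a large ordered family of adapted barriers, and shows that crossing them all requires more variation than $A$ possesses. Section \ref{pf3} constructs the counterexample. We start from a solution with a constant drift and remove the drift scale by scale without changing the terminal value. Each local step reveals one event in advance, and the resulting drifts of $B$ are summable. These three sections are independent of one another.

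\section{Notation and tools from stochastic calculus}\label{tools}

We work on a complete probability space carrying a real Brownian motion $B$, with augmented natural filtration $\F=(\mathcal F_t)$. All filtrations satisfy the usual conditions. We write $\ell(r)=\log(1/r)$, so that $\rho(r)^2=r/\ell(r)$.

\medskip\noindent\textbf{The expansions}

An \emph{expansion} is a filtration $\G\supset\F$ in which $B$ is a semimartingale. Its canonical decomposition is written $B=W+A$. By L\'evy's theorem $W$ is a $\G$ Brownian motion. The drift $A$ is continuous, and $|A|$ denotes its variation process. The integral with respect to $B$ of a bounded $\F$ predictable process is the same in $\F$ and in $\G$. Stochastic integrals are also unchanged by an equivalent change of probability (see \cite[Chapter IV]{Pr}).

\medskip\noindent\textbf{The H\"older coefficients}

Let $D$ be a continuous semimartingale, in any filtration, with $d\langle D\rangle\le c^2|D|\,dt$. Its local time at zero vanishes (see \cite{LG} or \cite[Section IX.3]{RY}), and therefore
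\begin{equation}\label{tanaka}
dD^+=\ind_{\{D>0\}}\,dD .
\end{equation}
Consider a finite system $dY^i=\sigma(t,Y^i)dB+b_i(t,Y)dt$ with bounded coefficients, where $\sigma$ is $\frac12$-H\"older and the $b_i$ are Lipschitz in space, uniformly in time. It has weak solutions. It is pathwise unique by (\ref{tanaka}) and Gronwall's lemma. Hence it has a unique strong solution \cite{YW}, which is strong Markov in the time-homogeneous case.

\medskip\noindent\textbf{The honest times}

Let $\mathbb H$ be a filtration in which $B$ is a Brownian motion, and let $L$ be the end of an $\mathbb H$ optional set. Let $\mathbb H^L$ be the smallest filtration containing $\mathbb H$ for which $L$ is a stopping time. Let $Z$ be the c\`adl\`ag version of $\Pb[L>t|\mathcal H_t]$. Then $\mathbb H^L$ is an expansion, and there is a square integrable $\mathbb H$ martingale $m$ such that
\begin{equation}\label{jy}
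dA_t=\Big(\frac{\ind_{\{t\le L\}}}{Z_{t-}}-\frac{\ind_{\{t>L\}}}{1-Z_{t-}}\Big)\,d\langle B,m\rangle_t .
\end{equation}
Moreover $Z$ and its left limits are strictly positive on $[0,L)$ and strictly less than $1$ on $(L,\infty)$. See \cite{B78} and \cite[Chapters IV and V]{J}.

\section{Uniqueness in an expanded filtration}\label{setting}

\subsection{Setting and definitions}

Fix $x_0\in\R$. We study the equation
\begin{equation}\label{E}
X_t=x_0+\int_0^t\sigma(X_s)\,dB_s
\end{equation}
and the more general equation
\begin{equation}\label{Eb}
X_t=x_0+\int_0^t\sigma(s,X_s)\,dB_s+\int_0^tb(s,X_s)\,ds ,
\end{equation}
with locally bounded Borel coefficients.

\begin{definition}
Let $\G$ be an expansion. A $\G$ solution is a continuous $\G$ adapted process which satisfies the equation, the integral being taken with respect to the $\G$ semimartingale $B$.
\end{definition}

A strong solution is a $\G$ solution for every expansion $\G$. For $s\le t$ put
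\[
\mathsf e(s,t)=\sup\sum_i\frac{(A_{t_{i+1}}-A_{t_i})^2}{t_{i+1}-t_i},
\]
where the supremum is over the partitions of $[s,t]$. This equals $\int_s^t\alpha_u^2du$ if $dA=\alpha\,du$ on $[s,t]$, and is infinite if $A$ is not absolutely continuous there.

\begin{definition}
The singular set $\mathcal S$ of $\G$ is the closed random set of times $u\ge0$ such that $\mathsf e(s,t)=\infty$ whenever $[s,t]$ is a neighbourhood of $u$ in $\R_+$.
\end{definition}

\subsection{A first example}

New solutions can appear for a familiar equation. The following example is not used later. It rests on time reversal of reflected Brownian motion, which is closely related to Pitman's theorem \cite{Pi}.

Let $\beta$ be a Brownian motion and put $\hat\beta_t=\beta_{1-t}$ for $t\in[0,1]$. Then $\hat\beta$ is a Brownian bridge to zero, hence a semimartingale in its own filtration $\G$. Let $l$ be its local time at zero and put $B=|\hat\beta|-|\hat\beta_0|+l$. By Tanaka's formula $B_1-B_{1-t}=-\int_0^t\mathrm{sgn}(\beta)d\beta$, so $B$ is a Brownian motion. The process $X=\hat\beta^2$ satisfies, in $\G$,
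\[
dX=2\sqrt{|X|}\,dB+dt,\qquad X_0>0,\quad X_1=0 .
\]
The strong solution $\xi$ of this equation started at $0$ has $\xi_1>0$, so it meets $X$ before time $1$. Following $\xi$ up to the first meeting and $X$ afterwards gives a second $\G$ solution on $[0,1]$ started at $0$.

This example uses a zero of $\sigma$ and a singular drift $A$. Theorem \ref{th3} shows that neither is necessary.

\subsection{The main theorems}

\begin{assumption}\label{A1}
The function $\sigma$ is Borel and $K^{-1}\le|\sigma|\le K$ for a constant $K$. Pathwise uniqueness holds for (\ref{E}) in the usual sense, that is, on every filtered space on which the driver is a Brownian motion of the filtration.
\end{assumption}

Weak solutions of (\ref{E}) exist by time change. Under Assumption \ref{A1} there is therefore a strong solution.

\begin{Thm}\label{th1}
Under Assumption \ref{A1}, let $\G$ be an expansion whose singular set is almost surely countable. Then the strong solution is the only $\G$ solution of (\ref{E}).
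\end{Thm}

\begin{Cor}\label{honest}
Under Assumption \ref{A1}, let $\mathbb H$ be a filtration in which $B$ is a Brownian motion, and let $L$ be the end of an $\mathbb H$ optional set. Then the strong solution is the only $\mathbb H^L$ solution of (\ref{E}).
\end{Cor}

\begin{assumption}\label{A2}
For every $R>0$, the function $b$ is Lipschitz in $x\in[-R,R]$, uniformly in $t\le R$, and as $r\downarrow0$,
\[
\sup\{|\sigma(t,x)-\sigma(t,y)|:\ t,|x|,|y|\le R,\ |x-y|\le r\}=o(\rho(r)).
\]
\end{assumption}

\begin{Thm}\label{th2}
Under Assumption \ref{A2}, for every expansion $\G$, equation (\ref{Eb}) has at most one $\G$ solution, and any such solution is $\F$ adapted.
\end{Thm}

The counterexample uses the function of Takagi type
\begin{equation}\label{takagi}
\sigma_*(x)=1+\sum_{j\ge1}\frac{\mathrm{dist}(2^jx,\mathbb Z)}{\sqrt{j\,2^j}} .
\end{equation}

\begin{Thm}\label{th3}
We have $1\le\sigma_*\le3$, and the modulus of continuity of $\sigma_*$ is $O(\rho)$. There is an expansion $\G$ with $\mathcal G_t=\mathcal F_t$ for $t\ge1$, whose drift $A$ is absolutely continuous with $\E|A|_\infty\le2$, and in which equation (\ref{E}) with $\sigma=\sigma_*$ has a solution $X$ with $\E X_1>x_0$. In particular $X$ differs from the strong solution.
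\end{Thm}

\section{The proof of Theorem \ref{th1}}\label{pf1}

Assumption \ref{A1} holds throughout this section.

\subsection{Flow lines and their stability}

Pathwise uniqueness holds from every initial point $x$. Indeed, a weak solution from $x_0$ hits $x$ almost surely. Two different solutions from $x$ with the same driver could be appended to an independent weak solution from $x_0$ stopped at $x$, contrary to the assumption.

By \cite{Ka}, weak existence and pathwise uniqueness from every point give a Borel map $\Phi$ with the following property. On any filtered space with a Brownian motion $B'$ and a variable $\eta$ measurable at time $0$, the process $\Phi(\eta,B')$ is the unique solution driven by $B'$ and started at $\eta$.

A \emph{flow line} is a process $Y_t=\Phi(\eta,B_{T+\cdot}-B_T)_{t-T}$, $t\ge T$, where $T$ is an $\F$ stopping time and $\eta$ is $\mathcal F_T$ measurable. Statements about $Y$ are understood on $\{T<\infty\}$.

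The next lemma is a version of the classical compactness argument that derives stability from pathwise uniqueness (compare \cite{KN}).

\begin{Lemma}\label{stab}
For each $n$, let $B^n$ be a Brownian motion on some filtered space, and let
\[
U^{n,i}=x+\int_0^\cdot\sigma(U^{n,i})\,dB^n+J^{n,i},\qquad i=1,2,
\]
where the $J^{n,i}$ are adapted c\`adl\`ag step processes. Suppose that $\sup_t|J^{n,i}_t|\le\epsilon_n$ for constants $\epsilon_n\to0$, and that the expected total variations of the $J^{n,i}$ are bounded by a constant $C$. Then $U^{n,1}-U^{n,2}\to0$ locally uniformly in probability.
\end{Lemma}

\textbf{Proof.} Let $g\ge0$ be continuous with compact support. Take $f$ with $f''=g$ and $|f'|\le\|g\|_{L^1}$. It\^o's formula gives
\begin{equation}\label{occ}
\E\int_0^tg(U^{n,i}_s)\,ds\le2K^2(K\sqrt t+2C)\,\|g\|_{L^1}.
\end{equation}
This inequality between measures extends to all Borel $g\ge0$.

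The continuous martingales $M^{n,i}=U^{n,i}-J^{n,i}$ have brackets with derivative at most $K^2$. Hence $(M^{n,1},M^{n,2},B^n)$ is tight, with bounded moments of every order on bounded time intervals. Let $(U^1,U^2,B')$ be a limit in law along a subsequence. The bound (\ref{occ}) passes to $U^i$. For bounded continuous $g$, the processes $\int_0^\cdot g(U^{n,i})ds$ converge in law to $\int_0^\cdot g(U^i)ds$, jointly with the triple. By (\ref{occ}) and approximation in $L^1_{loc}$, the same holds for $g=\sigma$ and $g=\sigma^2$.

It follows that $U^1,U^2,B'$ are martingales in the filtration that they generate, with
\[
\langle B'\rangle_t=t,\qquad \langle U^i\rangle=\int_0^\cdot\sigma^2(U^i)ds,\qquad\langle U^i,B'\rangle=\int_0^\cdot\sigma(U^i)ds .
\]
Thus $U^i-x-\int\sigma(U^i)dB'$ has zero bracket and vanishes. By pathwise uniqueness $U^1=U^2$. As this holds for every limit point, the lemma follows. \ok

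\subsection{A barrier above a flow line}

Let $Y$ be a flow line starting at time $T$, and let $\delta>0$. We define a c\`adl\`ag process $Y^\delta$ on $[T,\infty)$. It starts at $Y_T+2\delta$ and follows a flow line. Whenever $Y^\delta-Y$ reaches $\delta$, it jumps up by $\delta$ and follows a new flow line. Thus
\begin{equation}\label{gap}
Y^\delta_t-Y_t=2\delta+\int_T^t(\sigma(Y^\delta)-\sigma(Y))\,dB+\delta\nu_t ,
\end{equation}
where $\nu$ counts the jumps. The integral is continuous and decreases by $\delta$ from one jump to the next, so the jumps do not accumulate.

The relevance to honest times of one solution reflected on another goes back to \cite{BP}. The point of the next lemma is that pathwise uniqueness alone makes such a reflection trivial.

\begin{Lemma}\label{barrier}
As $\delta\to0$, $Y^\delta-Y\to0$ locally uniformly on $[T,\infty)$, in probability.
\end{Lemma}

\textbf{Proof.} By conditioning on $\mathcal F_T$ we may suppose that $T=0$ and that $Y_0=x$ is deterministic. Suppose the conclusion false. Then there are $\epsilon,p,u>0$ and a sequence $\delta\to0$, with $\delta<\epsilon/2$, along which $Y^\delta-Y$ reaches $\epsilon$ before time $u$ with probability at least $p$. Let $\nu_*$ be the number of jumps before $Y^\delta-Y$ reaches $\epsilon$. Optional stopping in (\ref{gap}) gives
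\begin{equation}\label{njumps}
\delta\,\E\nu_*\le\epsilon .
\end{equation}

We build a pair $(U^1,U^2)$, driven by $B$, which separates in the same way but whose jumps cancel. It starts at $(x,x+2\delta)$ and alternates between two kinds of phase.
\begin{itemize}
\item A \emph{running phase} starts with the two processes at distance $2\delta$. Both follow flow lines until their distance is $\delta$ or $\epsilon$. In the second case they follow these flow lines forever.
\item If a running phase ends at the positions $y$ and $y+\delta$, both processes jump to $y-\delta/2$. In the \emph{waiting phase} they follow the same flow line until it hits $y$. The process which was the lower one in the last running phase then jumps to $y+2\delta$, and a new running phase begins.
\end{itemize}
In one cycle the jumps of the lower process add up to $3\delta/2$, and those of the upper one to $-3\delta/2$. The roles are then exchanged. Hence $U^i=x+\int\sigma(U^i)dB+J^i$ with $|J^i|\le2\delta$ at all times.

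A running phase which ends at $\{y,y+\delta\}$ is followed by one which starts at $\{y,y+2\delta\}$. By the strong Markov property of $B$, the running phases of $(\min_iU^i,\max_iU^i)$, put end to end, have the law of $(Y,Y^\delta)$ stopped when the distance reaches $\epsilon$. In particular the number of waiting phases has the law of $\nu_*$. By (\ref{njumps}), the expected total variation of $J^i$ is at most $5\epsilon/2$.

It remains to bound the time spent waiting. Put $a=4\epsilon/p$, so that $\Pb[\delta\nu_*>a]\le p/4$. Let $\Theta$ be the total duration of the first $\lfloor a/\delta\rfloor$ waiting phases, or of all of them if there are fewer. The integral of $\sigma(U^1)dB$ over these phases is a continuous martingale bounded above by $a/2$, and its final bracket is at least $\Theta/K^2$. By time change,
\[
\Pb[\Theta>z]\le\Pb\big[\sup_{t\le z/K^2}B_t\le a/2\big]\le p/4
\]
for some $z$ independent of $\delta$. So $|U^1-U^2|$ reaches $\epsilon$ before time $u+z$ with probability at least $p/2$. This contradicts Lemma \ref{stab}. \ok

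\subsection{Times outside the singular set}

\begin{Lemma}\label{regular}
Let $X$ be a $\G$ solution of (\ref{E}) and let $Y$ be a flow line starting at time $T$. Almost surely, for every $u\ge T$ with $u\notin\mathcal S$ and $X_u=Y_u$, we have $X=Y$ on a right neighbourhood of $u$.
\end{Lemma}

\textbf{Proof.} For a rational $q\ge0$ consider the $\G$ stopping times
\[
\tau=\inf\{t\ge q\vee T:X_t=Y_t\},\qquad\tau'=\inf\{t\ge\tau:\mathsf e(\tau,t)>1\}.
\]
On $[\tau,\tau']$ we have $dA=\alpha\,dt$, where $\alpha$ is predictable and $\int_\tau^{\tau'}\alpha^2dt\le1$. By Girsanov's theorem $B'=W+\int\alpha\ind_{(\tau,\tau']}dt$ is a $\G$ Brownian motion under an equivalent probability. On $[\tau,\tau']$ we have $dB'=dB$, so $X$ and $Y$ both solve the equation driven by $B'$ there. Continue them after $\tau'$ with $\Phi$ and the increments of $B'$. We obtain two solutions in the usual sense with the same value at $\tau$. Hence $X=Y$ on $[\tau,\tau']$.

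Almost surely this holds for every rational $q$. If $u$ is as in the statement, choose a rational $q\in[0,u]$ and $u'>u$ with $\mathsf e(q,u')\le1$. Then $\tau\le u<u'\le\tau'$. \ok

\subsection{Proof of the theorem and of its corollary}

Let $\xi$ be the strong solution and $X$ a $\G$ solution. There is a countable family $\mathcal Y$ of flow lines which contains $\xi$ and which contains, together with $Y$, all the flow lines used in the processes $Y^{1/n}$, $n\ge1$. Discard a null set so that, for every $Y\in\mathcal Y$, the conclusion of Lemma \ref{regular} holds and $Y^{1/n}\to Y$ locally uniformly along a subsequence. The rest of the argument is pathwise.

Let $\mathcal C$ be the set of times $u$ such that, for some $Y\in\mathcal Y$ started no later than $u$, we have $X_u=Y_u$ and $X>Y$ on some interval $(u,u+h)$. Lemma \ref{regular} gives $\mathcal C\subset\mathcal S$.

We claim that $\mathcal C$ has no isolated point. Let $u,Y,h$ be as above and let $t\in(u,u+h)$. Choose $\delta=1/n$ with $Y^\delta_t<X_t$. The c\`adl\`ag function $X-Y^\delta$ is strictly negative at $u$, is strictly positive at $t$, and has only downward jumps. Therefore
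\[
u'=\sup\{s\in[u,t]:X_s\le Y^\delta_s\}
\]
lies in $(u,t)$, with $X_{u'}=Y^\delta_{u'}$ and $X>Y^\delta$ on $(u',t]$. On a right neighbourhood of $u'$ the process $Y^\delta$ coincides with a member of $\mathcal Y$. Thus $u'\in\mathcal C$. Since $t$ can be taken arbitrarily close to $u$, the claim follows.

If $\mathcal C$ were not empty, its closure would be a nonempty perfect subset of $\mathcal S$, and $\mathcal S$ would be uncountable. So $\mathcal C$ is empty. If $X_t>\xi_t$ for some $t$, the last time before $t$ at which $X=\xi$ would belong to $\mathcal C$. Hence $X\le\xi$. The same argument for $-X$ and the coefficient $-\sigma(-\,\cdot)$ gives $X\ge\xi$. This proves Theorem \ref{th1}.

For the corollary, the Kunita--Watanabe decomposition gives $d\langle B,m\rangle=k\,dt$ with $\int_0^\infty k^2dt<\infty$. The factor in parentheses in (\ref{jy}) is bounded on each compact set that does not contain $L$. Thus $\mathcal S\subset\{L\}$, and Theorem \ref{th1} applies. \ok

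\section{The proof of Theorem \ref{th2}}\label{pf2}

Assumption \ref{A2} holds throughout this section, and $X$ is a $\G$ solution of (\ref{Eb}).

\subsection{Reduction and choice of parameters}

Fix $R>|x_0|$. In both coefficients replace $(t,x)$ by $(t\wedge R,(-R)\vee x\wedge R)$. The process $X$ solves the modified equation up to $T_R=R\wedge\inf\{t:|X_t|\ge R\}$. The modified coefficients are bounded by a constant $K$, and $b$ has a Lipschitz constant $\lambda$. Also $|\sigma(t,x)-\sigma(t,y)|\le c\sqrt{|x-y|}$ for some $c$, and
\[
s(r):=\sup_{t\ge0,\ 0<|x-y|\le r}\frac{|\sigma(t,x)-\sigma(t,y)|^2}{|x-y|}=o\Big(\frac1{\ell(r)}\Big).
\]
Let $\xi$ be the strong solution of the modified equation. It suffices to prove that $X\le\xi$ on $[0,T_R]$. Symmetry then gives $X=\xi$ on $[0,T_R]$, so that $X$ stopped at $T_R$ is a fixed adapted functional of $B$, and we let $R\to\infty$.

For an integer $n\ge1$ put
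\[
N=2^n,\quad\varepsilon=e^{-n/10},\quad\delta=\varepsilon^2\,3^{-n},\quad q=25,\quad V=(q+1)\,s(\sqrt\varepsilon).
\]
Since $\ell(\sqrt\varepsilon)=n/20$ and $2/\sqrt3>e^{1/10}$, we have
\begin{equation}\label{param}
nV\to0\quad\mbox{and}\quad N\sqrt\delta\to\infty\qquad(n\to\infty).
\end{equation}

\subsection{A dyadic repulsion}

A \emph{block} of level $k\in\{0,\ldots,n\}$ is one of the $2^k$ intervals $I=[i,j]$ obtained by cutting $[0,N]$ into equal parts. We write $k(I)$ for its level. The two halves of a block of level less than $n$ are its children.

Fix a Lipschitz function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac25]$ and to $0$ on $[\frac35,\infty)$. For $y\in\R^{N+1}$ we define $\beta_0(y),\ldots,\beta_N(y)$ recursively. Put $\beta_0=0$ and $\beta_N=V$. If $m$ is the midpoint of a block $[i,j]$ of level less than $n$, put
\[
\beta_m=\chi\cdot(\beta_i+V)+(1-\chi)(\beta_j-V),\qquad\mbox{where }\chi=\chi\Big(\frac{y_m-y_i}{(y_j-y_i)\vee\delta}\Big).
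\]
These functions are Lipschitz in $y$, and $|\beta_i|\le(n+1)V$. For $I=[i,j]$ we write
\[
g_I=y_j-y_i,\qquad u_I=\beta_j-\beta_i,\qquad \psi_I=(3^{k(I)}g_I)^{-q}.
\]

\begin{Lemma}\label{alg}
If $y_{i+1}-y_i\ge\delta$ for all $i$, then $\displaystyle\sum_I\frac{\psi_I}{g_I}\Big(\frac V2-u_I\Big)\le0$.
\end{Lemma}

\textbf{Proof.} If $I'$ and $I''$ are the left and right children of $I$, then
\[
u_{I'}=\chi V+(1-\chi)(u_I-V),\qquad u_{I''}=(1-\chi)V+\chi\cdot(u_I-V).
\]
Call a block \emph{short} if it is $[0,N]$, or if its gap $g$ is at most $\frac25$ of the gap of its parent. The formulas show that $u_J=V$ for every short $J$. They also show that $|u|$ increases by at most $V$ from parent to child.

A short block $J$ contributes $-\frac V2\psi_J/g_J$ to the sum. Assign each other block $I$ to its nearest short ancestor $J$, and let $d=k(I)-k(J)\ge1$. Then $|u_I|\le(d+1)V$ and $g_I\ge(2/5)^dg_J$. Consequently
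\[
\frac{\psi_I}{g_I}\le\Big(\frac52\Big(\frac56\Big)^q\Big)^d\,\frac{\psi_J}{g_J}.
\]
For given $J$ and $d$ there are at most $2^d$ such blocks. Put $z=5(5/6)^{25}<0.06$. The blocks assigned to $J$ contribute at most
\[
V\frac{\psi_J}{g_J}\sum_{d\ge1}\Big(d+\frac32\Big)z^d\le\frac V2\frac{\psi_J}{g_J}.\quad\ok
\]

\subsection{An ordered family of barriers}

Let $Y=(Y^0,\ldots,Y^N)$ be the strong solution of
\[
dY^i=\sigma(t,Y^i)\,dB+\big(b(t,Y^i)+\beta_i(Y)+(n+1)V\big)dt,\qquad Y^i_0=x_0+\frac{i\varepsilon}N .
\]
The added drifts $\beta_i+(n+1)V$ are nonnegative. The initial gaps exceed $\delta$. Let $\zeta$ be the first time at which $Y^{i+1}-Y^i=\delta$ for some $i$.

\begin{Lemma}\label{ordered}
As $n\to\infty$, $\Pb[\zeta\le R]\to0$ and $\sup_{t\le R}|Y^N_t-\xi_t|\to0$ in probability.
\end{Lemma}

\textbf{Proof.} We compute in $\F$, and $C$ denotes constants independent of $n$. Evaluate $g_I,u_I,\psi_I$ at $Y_t$ and put $\Psi=\sum_I\psi_I$. Then
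\[
\Psi_0=\varepsilon^{-q}\sum_{k=0}^n2^k(2/3)^{kq}\le2\varepsilon^{-q}.
\]
Before $\zeta$, the drift of $g_I$ is at least $u_I-\lambda g_I$. The derivative of its bracket is at most $s(\sqrt\varepsilon)g_I+4K^2\ind_{\{g_I>\sqrt\varepsilon\}}$. By It\^o's formula the drift of $\psi_I$ is at most
\[
q\frac{\psi_I}{g_I}\Big(\frac V2-u_I\Big)+q\lambda\psi_I+2q(q+1)K^2\,3^{-qk(I)}\varepsilon^{-(q+2)/2}.
\]
By Lemma \ref{alg}, the drift of $\Psi$ is at most $q\lambda\Psi+C\varepsilon^{-q}$. Its martingale part has a bounded integrand up to $\zeta$. Gronwall's lemma gives $\E\Psi_{\zeta\wedge R}\le C\varepsilon^{-q}$. On $\{\zeta\le R\}$ we have $\Psi_\zeta\ge(3^n\delta)^{-q}=\varepsilon^{-2q}$. Hence $\Pb[\zeta\le R]\le C\varepsilon^q$.

The added drift of $Y^N$ is the constant $(n+2)V$. By (\ref{tanaka}), the process
\[
e^{-\lambda t}|Y^N_t-\xi_t|+(n+2)V(R-t),\qquad t\le R,
\]
is a nonnegative supermartingale. Its initial value tends to zero by (\ref{param}), and the maximal inequality gives the second assertion. \ok

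\subsection{The cost of crossing the barriers}

\begin{Lemma}\label{cost}
Let $a>0$ and $\tau=T_R\wedge\zeta\wedge\inf\{t:|A|_t\ge a\}$. Then
\[
\Pb[X_t\ge Y^N_t\mbox{ for some }t\le\tau]\le\frac{c\,a\,e^{\lambda R}}{2N\sqrt\delta}.
\]
\end{Lemma}

\textbf{Proof.} We now compute in $\G$. Fix $i<N$ and put $D=X-Y^i$ and $H=\sigma(t,X)-\sigma(t,Y^i)$, so that $|H|\le c\sqrt{|D|}$. For $\eta>0$ let $f(x)=\sqrt{x+\eta}-\sqrt\eta$. This function is concave and increasing, and the added drift of $Y^i$ is nonnegative. Hence (\ref{tanaka}) and It\^o's formula give, on $[0,\tau]$,
\[
df(D^+)\le\ind_{\{D>0\}}f'(D)\,(H\,dW+H\,dA+\lambda D\,dt).
\]
On $\{D>0\}$ we have $|f'(D)H|\le c/2$ and $Df'(D)\le f(D)$. Thus $e^{-\lambda t}f(D_t^+)-\frac c2|A|_t$, stopped at $\tau$, is a supermartingale.

Put $\tau_j=\tau\wedge\inf\{t:X_t\ge Y^j_t\}$ for $0\le j\le N$. The barriers are ordered up to $\tau$, so $\tau_i\le\tau_{i+1}$. We always have $D_{\tau_i}\le0$. On the event $E$ of the statement we have $D_{\tau_{i+1}}\ge\delta$. Optional stopping and the limit $\eta\to0$ yield
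\[
e^{-\lambda R}\sqrt\delta\ \Pb[E]\le\frac c2\,\E\big[|A|_{\tau_{i+1}}-|A|_{\tau_i}\big].
\]
Sum over $i=0,\ldots,N-1$ and use $|A|_\tau\le a$. \ok

\subsection{Proof of the theorem}

For $\eta,a>0$, Lemma \ref{cost} bounds $\Pb[\sup_{t\le T_R}(X_t-\xi_t)>\eta]$ by
\[
\Pb[|A|_R\ge a]+\Pb[\zeta\le R]+\Pb\big[\sup_{t\le R}|Y^N_t-\xi_t|>\eta\big]+\frac{c\,a\,e^{\lambda R}}{2N\sqrt\delta}.
\]
By Lemma \ref{ordered} and (\ref{param}), the last three terms tend to zero as $n\to\infty$. We then let $a\to\infty$. Hence $X\le\xi$ on $[0,T_R]$, and Theorem \ref{th2} follows. \ok

\section{The proof of Theorem \ref{th3}}\label{pf3}

In this section $\sigma=\sigma_*$. The bounds $1\le\sigma\le3$ are clear from (\ref{takagi}). A \emph{solution with drift $v$} is a strong solution of $dY=\sigma(Y)dB+v\,dt$.

\subsection{Increments of the coefficient}

The function $\rho$ is increasing, and $\rho(\lambda r)\ge\sqrt\lambda\,\rho(r)$ when $1\le\lambda<1/r$.

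\begin{Lemma}\label{rough}
There is a constant $C_0$ such that $|\sigma(x)-\sigma(y)|\le C_0\rho(|x-y|)$ for $0<|x-y|\le\frac12$. There are also an integer $Q\ge4$ and constants $\kappa\in(0,1)$ and $c_0>0$ with the following property. If $0<r\le r_0:=1/(16Q)$, every interval of length $Qr$ contains an interval of length $\kappa r$ all of whose points $x$ satisfy
\begin{equation}\label{lower}
|\sigma(x+r')-\sigma(x)|\ge c_0\rho(r)\qquad\mbox{whenever }|r'-r|\le\kappa r .
\end{equation}
\end{Lemma}

\textbf{Proof.} Put $a_j=(j2^j)^{-1/2}=\sqrt{\log2}\,\rho(2^{-j})$. If $2^{-m-1}<|x-y|\le2^{-m}$ with $m\ge1$, then
\[
|\sigma(x)-\sigma(y)|\le\sum_{j\le m}a_j2^{j-m}+\sum_{j>m}a_j\le Ca_m .
\]
This gives the first assertion.

Consider a dyadic interval of length $2^{-m}$, $m\ge1$. The terms of (\ref{takagi}) with $j<m$ are affine on it. Those with $j>m$ vanish at its ends and at its midpoint. So the value of $\sigma$ at the midpoint exceeds the mean of its values at the ends by $a_m/2$.

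Choose $Q\ge4$ with $\sqrt Q\ge15C_0$. The interval $[z,z+Qr]$ contains a dyadic interval of length $2^{-m}\in(Qr/4,Qr/2]$. The oscillation of $\sigma$ on $[z,z+Qr]$ is therefore at least $a_m/2\ge\sqrt Q\rho(r)/5\ge3C_0\rho(r)$. By the first assertion, its oscillation on the points $z_i=z+ir$, $0\le i\le Q$, is at least $C_0\rho(r)$. Thus $|\sigma(z_i+r)-\sigma(z_i)|\ge C_0\rho(r)/Q$ for some $i<Q$.

Take $\kappa=1/(32Q^2)$. Replacing $z_i$ by $x\in[z_i,z_i+\kappa r]$ and $r$ by $r'$ changes this increment by at most $2C_0\rho(2\kappa r)\le C_0\rho(r)/(2Q)$. So (\ref{lower}) holds with $c_0=C_0/(2Q)$. \ok

\subsection{Coalescence}

Let $Y\ge Z$ be two solutions with the same constant drift $v\in[0,1]$, started at deterministic points at distance $r>0$. Their difference $\Delta=Y-Z$ is a nonnegative martingale. As in Barlow's examples \cite{B82}, the roughness of $\sigma$ gives an averaged lower bound on its bracket.

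\begin{Lemma}\label{exit}
For $r\le r_0$, the exit time of $\Delta$ from $(r/(1+\kappa),r(1+\kappa))$ has mean at most $C_1r\ell(r)$, where $C_1$ depends only on $\sigma$.
\end{Lemma}

\textbf{Proof.} Let $\tau$ be the minimum of the exit time and a fixed constant, and let $m=\E\tau$. In each interval $[jQr,(j+1)Qr]$, $j\in\mathbb Z$, choose a subinterval as in Lemma \ref{rough}. Let $U$ be their union. By (\ref{lower}),
\[
c_0^2\rho(r)^2\,\E\int_0^\tau\ind_U(Z)\,dt\le\E(\Delta_\tau-r)^2\le r^2 .
\]
So the mean time spent by $Z$ in $U$ before $\tau$ is at most $r\ell(r)/c_0^2$.

Let $f$ satisfy $f'(0)=0$ and $f''=1-(Q/\kappa)\ind_U$. Then $f'$ vanishes at the multiples of $Qr$, and $|f'|\le Qr$. Since $\E|Z_\tau-Z_0|\le3\sqrt m+m$, the It\^o--Tanaka formula for $f(Z)$ gives
\[
\frac m2-\frac{9Q}{2\kappa c_0^2}\,r\ell(r)-Qrm\le Qr(3\sqrt m+m).
\]
We have $2Qr\le\frac18$ and $3Qr\sqrt m\le\frac m8+18Q^2r^2$. Hence $m\le C_1r\ell(r)$, and monotone convergence completes the proof. \ok

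\begin{Lemma}\label{coal}
For all $r>0$ and $0<h\le r_0$, we have $\Pb[\Delta_h>0]\le C_2\sqrt{r\ell(h)/h}$, where $C_2$ depends only on $\sigma$.
\end{Lemma}

\textbf{Proof.} Put $R=h/(2\ell(h))$. Then $R\le r_0$ and $R\ell(R)\le h$. We may suppose $r\le R$. Let $\tau_0=0$ and $d_j=\Delta_{\tau_j}$. Let $\tau_{j+1}$ be the first time after $\tau_j$ at which $\Delta$ equals $d_j(1+\kappa)^{\pm1}$. We stop at the first index $\nu$ with $d_\nu>R$, and we put $\tau_\infty=\lim_j\tau_j$ if there is none.

The martingale property determines the two transition probabilities. It gives
\[
\E\big[\sqrt{d_j}\,;j<\nu\big]\le\gamma^j\sqrt r,\qquad\gamma=\frac{2\sqrt{1+\kappa}}{2+\kappa}<1 .
\]
The function $\sqrt x\,\ell(x)$ increases on $(0,r_0]$. So Lemma \ref{exit} and the strong Markov property give $\E\tau_\nu\le C_1\sqrt{rR}\,\ell(R)/(1-\gamma)$. On $\{\nu=\infty\}$ we have $d_j\to0$, and $\Delta$ vanishes from time $\tau_\infty$ on. Also $\Pb[\nu<\infty]\le r/R$. Consequently
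\[
\Pb[\Delta_h>0]\le\frac rR+\frac{\E\tau_\nu}h\le\Big(1+\frac{C_1}{1-\gamma}\Big)\sqrt{\frac rR}.\quad\ok
\]

\subsection{Removing a drift on a tree of intervals}

Fix an integer $M\ge\max(8^{12},1/r_0)$. Then fix $\theta\in(0,1]$ with
\begin{equation}\label{theta}
C_2\sqrt{\theta M\log M}\le1/M .
\end{equation}
The intervals of level $k$ are the $M^k$ closed intervals obtained by cutting $[0,1]$ into equal parts. Such an interval $I=[s,t]$ has children $I_1,\ldots,I_M$ of level $k+1$, with left ends $s=s_1<\cdots<s_M$.

To each $I=[s,t]$ of level $k$ and each word $w\in\{0,1\}^k$ we attach an $\mathcal F_s$ measurable position $x(I,w)$ and a deterministic drift $v(I,w)\in[0,1]$. For $[0,1]$ and the empty word they are $x_0$ and $\theta/12$. Suppose that $x=x(I,w)$ and $v=v(I,w)$ are given, and put $v'=(v-\frac\theta{k+1})^+$. We define two processes on $I$, both started at $x$:
\begin{itemize}
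\item $Y^{I,w}$ is the solution with drift $v$;
\item $Z^{I,w}$ is the solution with drift $v'$ on $I_1,\ldots,I_{M-1}$ and drift $v$ on $I_M$.
\end{itemize}
To $(I_i,w0)$ we attach the position $Y^{I,w}_{s_i}$ and the drift $v$. To $(I_i,w1)$ we attach the position $Z^{I,w}_{s_i}$ and the drift of $Z^{I,w}$ on $I_i$. Finally we put
\[
e(I,w)=\ind_{\{Y^{I,w}_t=Z^{I,w}_t\}} .
\]
For each fixed $w$ the two processes are $\F$ adapted, and $e(I,w)$ is $\mathcal F_t$ measurable.

By (\ref{tanaka}) we have $Y^{I,w}\ge Z^{I,w}$. The conditional mean of their difference at $s_M$, given $\mathcal F_s$, is at most $\theta M^{-k}/(k+1)$. Apply Lemma \ref{coal} on $I_M$, where $h=M^{-k-1}$ and $\ell(h)=(k+1)\log M$. Jensen's inequality and (\ref{theta}) give
\begin{equation}\label{fail}
\Pb[e(I,w)=0\,|\,\mathcal F_s]\le1/M .
\end{equation}

We now choose the words in an anticipating way. Let $w([0,1])$ be empty, and define recursively
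\[
e_I=e(I,w(I)),\qquad w(I_i)=w(I)e_I,\qquad v_I=v(I,w(I)).
\]
Thus the drift is lowered inside $I$ exactly when this leaves the value at the right end of $I$ unchanged. Call $I$ \emph{active} if $v_I>0$. If $I$ is not active, then $e_I=1$ and none of its descendants is active.

\begin{Lemma}\label{count}
The expected number of active intervals of level $k$ is at most $2^{-k}M^{k/2}$.
\end{Lemma}

\textbf{Proof.} The variables $e_I$ for nested intervals depend on the same Brownian increments. We handle this dependence with a third moment. Put $N_0(I,w)=1$ and, writing $e=e(I,w)$,
\begin{align*}
N_n(I,w)&=e\Big(\frac1M\sum_{i<M}N_{n-1}(I_i,w1)+N_{n-1}(I_M,w1)\Big)+(1-e)\Sigma,\\
\Sigma&=\sum_{i\le M}N_{n-1}(I_i,w0).
\end{align*}
For $I=[s,t]$, the variable $N_n(I,w)$ is $\mathcal F_t$ measurable and bounded by $M^n$. Let $c_n$ be the smallest constant such that, for all $I$ and $w$,
\[
\E[N_n(I,w)|\mathcal F_s]\le M^{-2/3}c_n,\qquad\E[N_n(I,w)^3|\mathcal F_s]\le c_n^3 .
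\]
Then $c_0=M^{2/3}$. By the Cauchy--Schwarz inequality, $\E[N_n(I,w)^2|\mathcal F_s]\le M^{-1/3}c_n^2$.

Write $c=c_{n-1}$. Expand $\Sigma^3$, and in each product condition successively at the left ends of the children, beginning with the latest. Separating the terms with three, two and one distinct indices, we get
\[
\E[\Sigma^3|\mathcal F_s]\le M^3\cdot M^{-2}c^3+3M^2\cdot M^{-1}c^3+Mc^3=5Mc^3 .
\]
By Minkowski's inequality, the conditional $L^3$ norm of $N_n(I,w)$ is at most $2c+2M^{1/3}c$. By H\"older's inequality and (\ref{fail}), its conditional mean is at most $M^{-2/3}(2c+2M^{1/3}c)$. Hence $c_n\le4M^{1/3}c_{n-1}$, and
\[
\E N_k([0,1],\emptyset)\le(4M^{1/3})^k .
\]

For $I$ of level $k\ge1$, let $m(I)$ be the number of strict ancestors $J$ of $I$ such that $e_J=1$ and $I$ is not contained in the last child of $J$. Unfolding the recursion gives $N_k([0,1],\emptyset)=\sum_IM^{-m(I)}$, the sum being over level $k$. Moreover $v_I\le(\frac\theta{12}-\frac{m(I)\theta}k)^+$, so an active $I$ has $m(I)<k/12$. The expected number of active intervals is therefore at most $(4M^{5/12})^k$. This is at most $2^{-k}M^{k/2}$, because $M\ge8^{12}$. The case $k=0$ is trivial. \ok

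\subsection{Construction of the expansion}

The following lemma is the classical formula for enlargement by one event (see \cite{J,JY}). We include the proof because we need the estimate.

\begin{Lemma}\label{bit}
Let $W'$ be a Brownian motion in a filtration $\mathbb H$. Let $s<t$, $E\in\mathcal H_t$ and $p_u=\Pb[E|\mathcal H_u]$. There is a process $\gamma$ such that $W'-\int_s^\cdot\gamma\,du$ is a martingale on $[s,t]$ for the filtration $(\mathcal H_u\vee\sigma(E))$, and
\[
\E\Big[\int_s^t|\gamma_u|\,du\,\Big|\,\mathcal H_s\Big]\le2\sqrt{(t-s)\,p_s(1-p_s)} .
\]
\end{Lemma}

\textbf{Proof.} By the Kunita--Watanabe decomposition, $d\langle p,W'\rangle=k\,du$ with $\E[\int_s^tk^2du|\mathcal H_s]\le p_s(1-p_s)$. The martingale $p$ is absorbed at $0$ and at $1$, so we may take $k=0$ on $\{p\in\{0,1\}\}$. Put $\gamma=k/p$ on $E$ and $\gamma=-k/(1-p)$ on $E^c$, with $0/0=0$. Then $\E[|\gamma_u|\,|\mathcal H_u]=2|k_u|$, which gives the estimate. For $s\le r<u\le t$ and $C\in\mathcal H_r$,
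\[
\E[\ind_{C\cap E}(W'_u-W'_r)]=\E\Big[\ind_C\int_r^uk\Big]=\E\Big[\ind_{C\cap E}\int_r^u\gamma\Big].
\]
The same computation, with $-k$ in place of $k$, applies to $E^c$. \ok

We reveal each $e_I$ at the left end of $I$. Put
\[
\mathcal G^k_u=\mathcal F_u\vee\sigma(e_I:\ I=[s,t]\mbox{ of level less than }k,\ s\le u),\qquad\mathcal G_u=\bigcap_{u'>u}\bigvee_k\mathcal G^k_{u'} .
\]
Each $\G^k$ is right-continuous, since on successive half-open intervals it is obtained by adding a fixed finite partition to $\F$. We have $\G^0=\F$, and $\mathcal G_u=\mathcal F_u$ for $u\ge1$.

\begin{Lemma}\label{semi}
The filtration $\G$ is an expansion, and $dA=\alpha\,du$ with $\E\int_0^\infty|\alpha|\,du\le2$.
\end{Lemma}

\textbf{Proof.} Let $I=[s,t]$ be of level $k$. The word $w(I)$ is $\mathcal G^k_s$ measurable, so $e_I$ is $\mathcal G^k_t$ measurable. It follows that $\mathcal G^{k+1}_u=\mathcal G^k_u\vee\sigma(e_I)$ for $s\le u<t$.

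Put $W^0=B$ and suppose that $W^k$ is a $\G^k$ Brownian motion. Apply Lemma \ref{bit} on each interval $I$ of level $k$, with $\mathbb H=\G^k$ and $E=\{e_I=1\}$. We obtain a process $\gamma^k$, zero after time $1$, such that $W^{k+1}=W^k-\int\gamma^kdu$ is a $\G^{k+1}$ martingale. By L\'evy's theorem it is a $\G^{k+1}$ Brownian motion.

The event that $I$ is not active belongs to $\mathcal G^k_s$, and $p_s=1$ on it. On its complement the bound of Lemma \ref{bit} is at most $M^{-k/2}$. Lemma \ref{count} then gives
\[
\E\int_0^1|\gamma^k|\,du\le2^{-k}.
\]
So $\alpha=\sum_k\gamma^k$ converges in $L^1(du\otimes\Pb)$, with norm at most $2$. Put $W=B-\int\alpha\,du$. For $r<u$, $C\in\mathcal G^j_r$ and $k\ge j$ we have $\E[\ind_C(W^k_u-W^k_r)]=0$. Letting $k\to\infty$ gives the same identity for $W$. Hence $W$ is a martingale for $(\bigvee_k\mathcal G^k_u)$. Being continuous, it is also a $\G$ martingale. \ok

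\subsection{Proof of the theorem}

On each interval $I$ of level $k$ put $X^k=Y^{I,w(I)}$ and $v^k=v_I$. By uniqueness of strong solutions, $X^{k+1}$ coincides on $I$ with $Y^{I,w(I)}$ if $e_I=0$, and with $Z^{I,w(I)}$ if $e_I=1$. In both cases $X^{k+1}$ and $X^k$ agree at the two ends of $I$. By induction, $X^k$ is a continuous process on $[0,1]$ and
\begin{equation}\label{end}
X^k_1=X^0_1\qquad\mbox{for all }k .
\end{equation}
For $I=[s,t]$ the word $w(I)$ is $\mathcal G_s$ measurable and takes finitely many values. For each fixed word $w$, the integral $\int\sigma(Y^{I,w})dB$ is the same in $\F$ and in $\G$. Therefore $X^k$ is $\G$ adapted and, in $\G$,
\begin{equation}\label{approx}
X^k=x_0+\int_0^\cdot\sigma(X^k)\,dB+\int_0^\cdot v^k\,du .
\end{equation}

If an interval $I$ of level $k$ is not active, then $X^j=X^k$ and $v^j=0$ inside $I$ for all $j\ge k$. By Lemma \ref{count}, the unions of the active intervals of level $k$ decrease to a set which almost surely has zero Lebesgue measure. Hence, $du\otimes\Pb$ almost everywhere, $v^k\to0$ and $\sigma(X^k)$ converges to the bounded $\G$ predictable process $H=\limsup_k\sigma(X^k)$.

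Both $\langle W\rangle$ and $A$ are absolutely continuous. Dominated convergence in (\ref{approx}) therefore shows that $X^k$ converges, uniformly on $[0,1]$ in probability, to $X=x_0+\int H\,dB$. Since $\sigma$ is continuous, $H=\sigma(X)$ almost everywhere. So $X$ is a $\G$ solution of (\ref{E}) on $[0,1]$. We continue it after time $1$ by the driftless strong solution started at $X_1$.

Finally, $X^0$ is the solution with drift $\theta/12$ started at $x_0$. By (\ref{end}),
\[
\E X_1=\E X^0_1=x_0+\theta/12 ,
\]
whereas the strong solution of (\ref{E}) has mean $x_0$. Together with Lemmas \ref{rough} and \ref{semi}, this proves Theorem \ref{th3}. \ok

\end{document}
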